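\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cS}{{\mathcal S}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

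\title[Individual eigenvalues with external source]
{Gaussian fluctuations of individual eigenvalues for random matrices with an arbitrary external source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the eigenvalues $x_1<\cdots<x_n$ of a Hermitian matrix with law
\[ \frac1{Z_n}e^{-n\Tr(V(M)-AM)}dM, \]
where $V$ is a uniformly convex polynomial and $A$ is any Hermitian matrix with $\Tr A^2=O(n)$. For all but $o(n)$ indices $k$, we prove that $x_k$ obeys a local central limit theorem, and that its variance, in units of the mean spacing, is asymptotic to $(\log n)/(2\pi^2)$. Eigenvalues at mesoscopic distances are jointly Gaussian in the limit, with logarithmic correlations. These are the laws found by Gustavsson for the GUE. They also hold in the convex two-matrix model. The proof uses no asymptotics of the correlation kernel. It rests on a pointwise bound for the Hessian of the logarithm of the Harish-Chandra--Itzykson--Zuber integral, which holds for all spectra and every $n$.
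\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $M$ be a random $n\times n$ Hermitian matrix with distribution
\begin{equation}\label{source}
\frac1{Z_n}e^{-n\Tr(V(M)-AM)}dM .
\end{equation}
Here $V$ is a real polynomial and the source $A=A_n$ is a deterministic Hermitian matrix. Our only assumptions are that
\begin{equation}\label{hyp}
\kappa_V:=\min_{\R}V''>0,\qquad \Tr A^2\le Bn,
\end{equation}
with $B$ independent of $n$. So the source may have full rank and any number of distinct eigenvalues. It need not be small, and its spectral distribution need not converge.

In parallel we treat the matrix $M$ in the two-matrix model
\begin{equation}\label{two}
\frac1{Z_n}e^{-n\Tr(V(M)+W(M')-\tau MM')}dM\,dM',
\end{equation}
where $V$ and $W$ are real polynomials with $\kappa_V,\kappa_W>0$ and $\kappa_V\kappa_W>\tau^2$. In both cases we denote the eigenvalues of $M$ by $x_1<\cdots<x_n$.

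Our question is how a single eigenvalue $x_k$ fluctuates. For the GUE it was answered by Gustavsson \cite{Gus}: in the bulk, $x_k$ is asymptotically normal, and its standard deviation is $\sqrt{(\log n)/(2\pi^2)}$ mean spacings. His proof combines the theorem of Costin, Lebowitz and Soshnikov \cite{CL,Sos} on determinantal processes with Hermitian kernels with the asymptotics of the Hermite kernel. The result has been extended to Wigner matrices \cite{TV,OR,LS,BM} and to one-cut $\be$-ensembles \cite{BMP}, which cover (\ref{source}) with $A=0$. It does not follow from sine kernel universality, since all scales between $1/n$ and $1$ contribute equally to the variance.

With a source, the eigenvalues are still determinantal \cite{ZJ}, but the kernel is not Hermitian. It is explicit when $V$ is quadratic \cite{BH}. For other potentials, precise asymptotics have been obtained for special sources, such as those with two distinct eigenvalues \cite{McL,BDK} or with equispaced eigenvalues \cite{CW}. For the two-matrix model we refer to \cite{DK} for a quartic potential and to \cite{FG} for weak coupling. To our knowledge, Gustavsson's theorem has not been proved for a non-quadratic potential together with a general source.

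We measure the fluctuations in terms of the local mean spacing
\begin{equation}\label{sk}
s_k=\frac{\E(x_{k+\nu}-x_k)}{\nu},\qquad \nu=\lfloor n^{3/4}\rfloor,\quad 1\le k\le n-\nu,
\end{equation}
and we put
\begin{equation}\label{Xk}
X_k=\frac{x_k-\E x_k}{s_k\sqrt{(\log n)/(2\pi^2)}} .
\end{equation}

\begin{theo}\label{main1}
In either of the ensembles {\rm(\ref{source})} and {\rm(\ref{two})} there are deterministic sets $\cB_n\subset\{1,\ldots,n-\nu\}$, with $|\cB_n|/n\to1$, that have the following property. For every sequence $k=k(n)\in\cB_n$,
\begin{equation}\label{var}
\Var x_k=(1+o(1))\,\frac{s_k^2\log n}{2\pi^2},
\end{equation}
and the probability density of $X_k$ converges uniformly on $\R$ to $(2\pi)^{-1/2}e^{-t^2/2}$.
\end{theo}

\begin{rem}
Some indices have to be omitted, since (\ref{var}) fails at the edges of the spectrum, and a source can open gaps at any quantile. Our sets $\cB_n$ come from an averaging argument, however, and we do not prove that they contain every index in the bulk. We also do not treat non-convex potentials.
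\end{rem}

The second theorem describes the correlations between eigenvalues.

\begin{theo}\label{main2}
Let $\cB_n$ be as in Theorem {\rm\ref{main1}}, and fix $d\ge1$. Suppose that $k_1(n),\ldots,k_d(n)\in\cB_n$ satisfy
\begin{equation}\label{dist}
\lim_{n\to\infty}\frac{\log|k_\al-k_\be|}{\log n}=\vartheta_{\al\be}\in(0,1),\qquad \al\ne\be .
\end{equation}
Then $(X_{k_1},\ldots,X_{k_d})$ converges in distribution to the centered Gaussian vector with covariance
\begin{equation}\label{Gamma}
\Gamma_{\al\al}=1,\qquad \Gamma_{\al\be}=1-\vartheta_{\al\be}\quad(\al\neq\be).
\end{equation}
\end{theo}

The source enters the law of the eigenvalues through the Harish-Chandra--Itzykson--Zuber integral $e^{\Psi(x)}$, see (\ref{Psi}) below. This is an interaction among all $n$ eigenvalues, of the same order $n^2$ as the logarithmic repulsion \cite{GZ}. Since $\Psi$ is convex, it lowers the stiffness of the eigenvalue gas, and for a very strong source it cancels half of it. The main point of the paper is Proposition \ref{hess}. It shows that the interaction between $x_i$ and $x_j$ loses almost none of its stiffness, provided that the gaps between them are small and the force $\nabla\Psi$ varies little from $i$ to $j$. The force is monotone in the index, so it can vary much at only a few places.

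We prove this inequality in Section \ref{sec2}. In Section \ref{sec3} we define $\cB_n$ and show that the eigenvalues near $x_k$, $k\in\cB_n$, are almost equally spaced on a wide range of scales. For this we use loop equations obtained from a change of variables, as in \cite{Joh}. Section \ref{sec4} gives matching lower and upper bounds for the energy needed to displace an eigenvalue. The theorems are proved in Section \ref{sec5}. There the lower bound is used through the Brascamp--Lieb inequality \cite{BL}; see \cite{BEY} for the role of convexity in the rigidity of log-gases. The upper bound is used through a pair of opposite shifts, as in Pfister's proof \cite{Pf} of the Mermin--Wagner theorem. As a by-product we obtain in Section \ref{sec6} a concentration estimate for the overlaps of the eigenvectors with the source.

\section{The energy and its Hessian}\label{sec2}

The density of $x=(x_1,\ldots,x_n)$ on $\cC=\{x_1<\cdots<x_n\}$ is $p=\mathrm{const}\cdot e^{-H}$, where
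\begin{equation}\label{H}
H(x)=n\sum_iV(x_i)-2\sum_{i<j}\log(x_j-x_i)-\Psi(x)
\end{equation}
and
\begin{equation}\label{Psi}
e^{\Psi(x)}=\int e^{n\sum_i x_iY_{ii}}\,\sigma(dY).
\end{equation}
For (\ref{source}), $\sigma$ is the law of $U^*AU$ with $U$ Haar distributed on the unitary group. For (\ref{two}), it is the image of $e^{-n\Tr W(M')}dM'$ under $M'\mapsto\tau M'$. In both cases $\Psi$ is smooth, symmetric and convex on $\R^n$. We write
\begin{equation}\label{defs}
a_i=\frac1n\,\partial_i\Psi(x),\qquad \delta_l=x_{l+1}-x_l,\qquad
\theta_{ij}=n\sum_{l=i}^{j-1}\delta_l\,(a_{l+1}-a_l)\quad(i<j).
\end{equation}
By symmetry and convexity, $a_1\le\cdots\le a_n$ on $\cC$, so that $\theta_{ij}\ge0$.

\begin{prop}\label{hess}
In the ensemble {\rm(\ref{source})} we have, for every Hermitian $A$, every $x\in\cC$ and every $v\in\R^n$,
\begin{equation}\label{hess1}
0\le\langle v,\Psi''(x)v\rangle\le\sum_{i<j}\bigl(1-e^{-\theta_{ij}}\bigr)\left(\frac{v_i-v_j}{x_i-x_j}\right)^2 .
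\end{equation}
\end{prop}

\begin{proof}
By continuity we may assume that $A$ has distinct eigenvalues $A_1,\ldots,A_n$. The formula of Harish-Chandra and Itzykson--Zuber \cite{HC,IZ} states that
\begin{equation}\label{hciz}
D(x):=e^{\Psi(x)}\prod_{i<j}(x_j-x_i)=c_A\det\bigl(e^{nA_lx_i}\bigr)_{i,l=1}^n ,
\end{equation}
with $c_A$ independent of $x$.

Fix $i<j$, and regard $D$ and $\Psi$ as functions of $(y,y')=(x_i,x_j)$ only. The determinant is an alternating form of rank at most two in its $i$th and $j$th rows. Hence $D(y,y')=F_1(y)F_2(y')-F_2(y)F_1(y')$ for some smooth $F_1,F_2$. With $F=F_1F_2'-F_2F_1'$, this gives
\begin{equation}\label{pluck}
D\,\partial_y\partial_{y'}D-\partial_yD\,\partial_{y'}D=F(y)F(y').
\end{equation}
We also have $D(y,y')=c\,(y'-y)\Pi(y)\Pi(y')e^{\Psi(y,y')}$, where $\Pi(y)=\prod_{l\ne i,j}(y-x_l)$. Therefore
\[ F(y)=\partial_{y'}D(y,y')\big|_{y'=y}=c\,\Pi(y)^2e^{\Psi(y,y)}. \]
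Dividing (\ref{pluck}) by $D^2$, we find
\begin{equation}\label{mixed}
\partial_i\partial_j\Psi=\frac{R_{ij}-1}{(x_i-x_j)^2},\qquad
\log R_{ij}=\Psi(x^+)+\Psi(x^-)-2\Psi(x).
\end{equation}
Here $x^+$ is obtained from $x$ by replacing $x_i$ with $x_j$, and $x^-$ by replacing $x_j$ with $x_i$.

Since $\Psi$ is symmetric, we may put the coordinates of $x^\pm$ in increasing order. Then $x^+_l=x_l+\delta_l$ for $i\le l<j$, and $x^-_{l+1}=x_{l+1}-\delta_l$ for $i\le l<j$. All other coordinates agree with those of $x$. Convexity now yields
\[
\Psi(x^+)-\Psi(x)\ge n\sum_{l=i}^{j-1}a_l\delta_l,\qquad
\Psi(x^-)-\Psi(x)\ge-n\sum_{l=i}^{j-1}a_{l+1}\delta_l ,
\]
and so $R_{ij}\ge e^{-\theta_{ij}}$.

Finally, let $\mathbf 1=(1,\ldots,1)$. We have $\Psi(x+t\mathbf 1)=\Psi(x)+nt\Tr A$, so the rows of $\Psi''$ sum to zero. Thus $\langle v,\Psi''v\rangle=-\sum_{i<j}(\partial_i\partial_j\Psi)(v_i-v_j)^2$, and (\ref{hess1}) follows from (\ref{mixed}).
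\end{proof}

We use the Brascamp--Lieb inequality \cite[Theorem 4.1]{BL} in its standard form for convex domains. If $e^{-F}$ is a probability density on an open convex set, with $F\in C^2$ and $F''>0$, then every square integrable $C^1$ function $f$ satisfies
\begin{equation}\label{BL}
\Var f\le\E\,\langle\nabla f,(F'')^{-1}\nabla f\rangle .
\end{equation}

In the two-matrix model, the function $\Tr W(M')-\frac12\kappa_W\Tr M'^2$ is convex. So (\ref{BL}) gives
\[
\langle v,\Psi''v\rangle=n^2\tau^2\Var\Bigl(\sum_iv_iM'_{ii}\Bigm|M=\diag(x)\Bigr)\le\frac{n\tau^2}{\kappa_W}|v|^2 .
\]
Put $\kappa=\kappa_V$ for (\ref{source}) and $\kappa=\kappa_V-\tau^2/\kappa_W$ for (\ref{two}). Then $\kappa>0$, and in both ensembles
\begin{equation}\label{Hlow}
\cH(v):=\langle v,H''(x)v\rangle\ge\kappa n|v|^2+\sum_{i<j}\bigl(1+e^{-\theta_{ij}}\bigr)\left(\frac{v_i-v_j}{x_i-x_j}\right)^2 .
\end{equation}
In particular, (\ref{BL}) implies
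\begin{equation}\label{poinc}
\Var x_k\le\frac1{\kappa n},\qquad 1\le k\le n.
\end{equation}

From now on the two ensembles are treated together. The letters $C$ and $c$ denote positive constants that are independent of $n$ and may change from line to line. We write $u[y,y']=(u(y)-u(y'))/(y-y')$ and $u[y,y]=u'(y)$.

\begin{lem}\label{apriori}
We have
\begin{equation}\label{ap}
\E\sum_i(x_i^2+a_i^2)\le Cn,\qquad \E\sum_l(n\delta_l)^{-2}\le Cn .
\end{equation}
\end{lem}

\begin{proof}
In (\ref{source}), integration by parts gives $\E\Tr MV'(M)=n+\E\Tr AM$. Since $yV'(y)\ge\kappa_Vy^2+V'(0)y$, it follows from (\ref{hyp}) that $\E\Tr M^2\le Cn$. In (\ref{two}) the same identity holds with $A=\tau M'$, and there is a similar one for $M'$. Adding the two and using $\kappa_V\kappa_W>\tau^2$, we get $\E\Tr(M^2+M'^2)\le Cn$. In both cases we conclude that $\E\Tr MV'(M)\le Cn$, and hence
\begin{equation}\label{mom}
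\E\sum_i|x_i|^{\deg V}\le Cn .
\end{equation}
By (\ref{Psi}), $a_i$ is the conditional mean of $Y_{ii}$ given $x$. So $\E\sum a_i^2$ is at most $\Tr A^2$ or $\tau^2\E\Tr M'^2$, respectively. This proves the first bound.

Next let $b_i=\sum_{j\ne i}(x_i-x_j)^{-1}$ and $S=\sum_{i\ne j}(x_i-x_j)^{-2}$. Then $|b|^2=S=-\operatorname{div}b$. The field $pb$ extends smoothly to $\R^n$, decays rapidly, and vanishes on $\partial\cC$. Therefore
\[
0=\E\bigl[\operatorname{div}b-\langle b,\nabla H\rangle\bigr]
=\E\Bigl[S+n\sum_{i<j}\frac{a_i-a_j}{x_i-x_j}-n\sum_{i<j}V'[x_i,x_j]\Bigr].
\]
The middle sum is nonnegative, so (\ref{mom}) gives $\E S\le Cn^3$.
\end{proof}

\section{Local law for the spacings}\label{sec3}

We take $n$ large and use the parameters
\begin{equation}\label{par}
L=\log n,\quad K=\log L,\quad \eta_0=\frac{L^2}n,\quad \eta_1=L^{-6},\quad
\ell=\lceil L^9\rceil,\quad m=\Bigl\lfloor\frac n{L^9}\Bigr\rfloor .
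\end{equation}
Note that $K^C$ is negligible compared with any positive power of $L$. For $z=E+i\eta$ with $\eta>0$, let
\[
G(z)=\frac1n\sum_j\frac1{x_j-z},\qquad w(z)=\Im G(z).
\]
Choose a smooth $\chi:\R\to[0,1]$ with $|\chi'|\le2$ that equals $1$ on $[-K-2,K+2]$ and vanishes outside $[-K-3,K+3]$. Put $h_j=\chi(x_j)(V'(x_j)-a_j)$.

\begin{lem}\label{loop}
There is an event $\Om_0$ of probability at least $1-C/K$ on which
\begin{equation}\label{R0}
\sum_j(x_j^2+a_j^2)\le Kn
\end{equation}
and, for all $|E|\le K+1$ and $\eta_0\le\eta\le1$,
\begin{equation}\label{loop1}
\eta\,\Bigl|2GG'+\frac1n\sum_j\frac{h_j}{(x_j-z)^2}\Bigr|\le\frac{K^CL}{n\eta}(1+w^2)+C\eta .
\end{equation}
\end{lem}

\begin{proof}
By (\ref{ap}), the bound (\ref{R0}) fails with probability at most $C/K$.

Let $u$ be a smooth real function supported in $[-K-3,K+3]$, with $|u|\le1$ and $|u'|\le\frac12$. The map $T:(x_i)\mapsto(x_i+u(x_i))$ is a diffeomorphism of $\cC$. Hence $\E e^J=1$, where
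\[
\begin{aligned}
J&=\log\frac{p(Tx)\det T'(x)}{p(x)}\\
&=\sum_{i,j}\log(1+u[x_i,x_j])-n\sum_i\bigl(V(x_i+u(x_i))-V(x_i)\bigr)+\Psi(Tx)-\Psi(x).
\end{aligned}
\]
Since $\Psi$ is convex,
\begin{equation}\label{Jlow}
J\ge\cS(u)-\sum_{i,j}u[x_i,x_j]^2-K^Cn\sum_iu(x_i)^2 ,
\end{equation}
with the linear functional
\[ \cS(u)=\sum_{i,j}u[x_i,x_j]-n\sum_iu(x_i)(V'(x_i)-a_i). \]

Fix $z$ and let $u_0(y)=\eta^2(y-z)^{-2}$. Then
\[ |u_0[y,y']|\le\frac{2\eta}{|y-z||y'-z|},\qquad \sum_{i,j}u_0[x_i,x_j]=-2n^2\eta^2GG', \]
and $(1-\chi)u_0$ has Lipschitz constant at most $C\eta^2$. It follows that
\begin{equation}\label{Su}
\cS(\chi u_0)=-n^2\eta^2\Bigl(2GG'+\frac1n\sum_j\frac{h_j}{(x_j-z)^2}+O(1)\Bigr).
\end{equation}
We apply (\ref{Jlow}) to $u=(L/n)\Re(\zeta\chi u_0)$ with $\zeta\in\{\pm1,\pm\sqrt{-1}\}$. These functions satisfy $|u'|\le C/L$, and the two quadratic terms in (\ref{Jlow}) are at most $K^CL^2(1+w^2)$. By Markov's inequality, $\PP(J>L^2)\le e^{-L^2}$. So, outside an event of probability $4e^{-L^2}$,
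\[ |\cS(\chi u_0)|\le K^CLn(1+w^2). \]
Together with (\ref{Su}) this is (\ref{loop1}) at the point $z$.

We take a union bound over a grid of mesh $n^{-6}$. Under (\ref{R0}), both sides of (\ref{loop1}) are Lipschitz functions of $z$ with constant at most $n^4$, and the right side is at least $1/n$. So (\ref{loop1}) extends from the grid to the whole domain.
\end{proof}

Because $x_j$ and $a_j$ are monotone in $j$, the bound (\ref{R0}) implies
\begin{equation}\label{mid}
|x_j|\le K,\qquad |a_j|\le K,\qquad \text{for } n/K\le j\le n-n/K .
\end{equation}
For $2n/K\le k\le n-2n/K$, let $\Om_k$ be the part of $\Om_0$ on which
\begin{align}
|x_j-x_k|+|a_j-a_k|&\le K^2\,\frac{|j-k|}n\qquad\text{for }|j-k|\le\frac nK,\label{R1}\\
\sum_{\min(j,k)\le l<\max(j,k)}(n\delta_l)^{-2}&\le K^2|j-k|\qquad\text{for }1\le j\le n,\label{R2}\\
|x_{k+\nu}-x_k-\nu s_k|&\le n^{-1/3}.\label{R3}
\end{align}
For the other values of $k$ we let $\Om_k$ be empty. By Jensen's inequality, (\ref{R2}) implies
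\begin{equation}\label{R2b}
|x_j-x_k|\ge\frac{|j-k|}{Kn},\qquad 1\le j\le n .
\end{equation}
We define
\begin{equation}\label{Bn}
\cB_n=\{k:\ \PP(\Om_k)\ge1-K^{-1/2}\}.
\end{equation}

\begin{lem}\label{most}
We have $n-|\cB_n|\le CnK^{-1/2}$.
\end{lem}

\begin{proof}
We use the discrete Hardy--Littlewood maximal inequality. By (\ref{mid}), the increments of $x_j+a_j$ over $n/K\le j\le n-n/K$ add up to at most $4K$ on $\Om_0$. Hence (\ref{R1}) fails there for at most $Cn/K$ indices $k$. By (\ref{ap}), the expected number of indices for which (\ref{R2}) fails is at most $Cn/K^2$. By (\ref{poinc}), the condition (\ref{R3}) fails with probability at most $Cn^{-1/3}$. Thus $\sum_k(1-\PP(\Om_k))\le Cn/K$, and the lemma follows.
\end{proof}

\begin{prop}\label{local}
Let $k\in\cB_n$ and $\cI=\{j:|j-k|\le m\}$. Then
\begin{equation}\label{sbound}
\frac1{2K}\le ns_k\le2K^2 .
\end{equation}
With $\ep=K^C/L$, we have on $\Om_k$, for all $i<j$ in $\cI$,
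\begin{align}
x_j-x_i&=s_k\bigl[(j-i)(1+O(\ep))+O(L^8)\bigr],\label{loc1}\\
\theta_{ij}&\le K^CL^8(a_j-a_i)\le\ep .\label{loc2}
\end{align}
In particular, $x_j-x_i=s_k(j-i)(1+O(\ep))$ if $j-i\ge\ell$.
\end{prop}

\begin{proof}
We work on $\Om_k$, which is not empty. The bounds (\ref{sbound}) follow from (\ref{R1}), (\ref{R3}) and (\ref{R2b}).

Let $z$ lie in the box $|E-x_k|\le\eta_1$, $\eta_0\le\eta\le\eta_1$. Since $h_k$ is real, $|2G+h_k|\ge2w$. We write $h_j=h_k+(h_j-h_k)$ in (\ref{loop1}) and obtain
\begin{equation}\label{grad}
2w\eta|G'|\le\frac{K^CL}{n\eta}(1+w^2)+C\eta+\frac1n\sum_j|h_j-h_k|\frac\eta{|x_j-z|^2}.
\end{equation}
If $|x_j-x_k|\le L^{-2}$, then $|j-k|\le KnL^{-2}$ by (\ref{R2b}), and so $|h_j-h_k|\le K^CL^{-2}$ by (\ref{R1}). These indices contribute at most $K^CL^{-2}w$ to the last term of (\ref{grad}). For the others we have $\eta|x_j-z|^{-2}\le4L^{-2}$, so by (\ref{R0}) they contribute at most $K^CL^{-2}$. As $|\nabla w|=|G'|$, it follows that
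\[
\eta\,|\nabla\log(1+w^2)|\le K^C\Bigl(\frac L{n\eta}+\frac1{L^2}\Bigr).
\]
We integrate from $x_k+i\eta_1$ to $z$, first horizontally and then vertically. This shows that $\log(1+w^2)$ varies by at most $K^C/L$ in the box. By (\ref{R1}) and (\ref{R2b}), the number $w_*=w(x_k+i\eta_1)$ satisfies $cK^{-2}\le w_*\le CK$. Hence
\begin{equation}\label{wconst}
w(z)=w_*(1+O(\ep))\qquad\text{throughout the box.}
\end{equation}

Now let $i<j$ be in $\cI$. By (\ref{R1}), the interval $I=[x_i,x_j]$ lies within distance $\eta_1$ of $x_k$. The harmonic measure of $I$ at the point $y+i\eta_0$ differs from $1_I(y)$ by at most $C\sum_{e\in\partial I}\eta_0/(\eta_0+|y-e|)$. For $\eta_0\le\eta\le\eta_1$, the number of eigenvalues within distance $\eta$ of an endpoint $e$ is at most $2n\eta\,w(e+i\eta)\le CKn\eta$. Summing over dyadic distances, we get
\[
\sum_l\frac{\eta_0}{\eta_0+|x_l-e|}\le CKLn\eta_0+\frac{n\eta_0}{\eta_1}\le2L^8 .
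\]
Therefore
\[
j-i=\frac n\pi\int_Iw(E+i\eta_0)\,dE+O(L^8)=\frac{nw_*}\pi(x_j-x_i)(1+O(\ep))+O(L^8).
\]
We apply this to the pair $k,k+\nu$ and compare with (\ref{R3}). The result is $\pi/(nw_*)=s_k(1+O(\ep))$, which proves (\ref{loc1}).

In particular $n\delta_l\le K^CL^8$ for $i\le l<j$. Also $a_j-a_i\le2K^2m/n$ by (\ref{R1}). This proves (\ref{loc2}).
\end{proof}

\section{The energy of a displacement}\label{sec4}

In this section $k_1,\ldots,k_d\in\cB_n$ satisfy (\ref{dist}), a condition that is void if $d=1$. We put $k=k_1$, $s=s_k$ and $\Om=\bigcap_\al\Om_{k_\al}$, so that $\PP(\Om)\to1$. The set $\cI$ is as in Proposition \ref{local}. By (\ref{dist}) we have $|k_\al-k|\le n^{1-c}$. So (\ref{loc1}) for $k$ and (\ref{R3}) for $k_\al$ give
\begin{equation}\label{ss}
s_{k_\al}/s\to1 .
\end{equation}
All error terms below are deterministic.

Fix $\la\in\R^d\setminus\{0\}$. Put $q=\langle\la,\Gamma\la\rangle$ and $\hat\la(\xi)=\sum_\al\la_\al e^{ik_\al\xi}$. If $\xi_-=n^{-1+o(1)}$ and $\xi_+=n^{o(1)}$, then by expanding the square we find
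\begin{equation}\label{logint}
\int_{\xi_-}^{\xi_+}|\hat\la(\xi)|^2\frac{d\xi}\xi=L(q+o(1)).
\end{equation}
For small fixed $c>0$, the range $\xi\ge n^{-c}$ alone contributes $L(c|\la|^2+o(1))$. Hence $q>0$, and we may define
\begin{equation}\label{Y}
\Sigma=s\sqrt{\frac{qL}{2\pi^2}},\qquad Y(v)=\frac1\Sigma\sum_\al\la_\al v_{k_\al},\qquad v\in\R^n .
\end{equation}

We need the trigonometric sums
\[ \Phi_{r,r'}(\xi)=\sum_{j=r}^{r'}\frac{1-\cos j\xi}{j^2},\qquad 0<|\xi|\le\pi . \]
From $\Phi_{1,\infty}(\xi)=\frac\pi2|\xi|-\frac14\xi^2$ we get
\begin{align}
\Phi_{r,r'}(\xi)&\le C\min\bigl(r'\xi^2,\ |\xi|,\ 1/r\bigr),\label{F1}\\
\Phi_{r,r'}(\xi)&=\frac\pi2|\xi|\Bigl(1+O\Bigl(r|\xi|+\frac1{r'|\xi|}\Bigr)\Bigr).\label{F2}
\end{align}
We also have
\begin{equation}\label{F3}
\Phi_{r,r'}(\xi)\ge c\min(|\xi|,1/r)\qquad\text{if }r'\ge10\max(r,1/|\xi|).
\end{equation}
To see this, keep only the terms $R\le j\le5R$, where $R=\max(r,\lceil1/|\xi|\rceil)$, and note that $|\sum_j\cos j\xi|\le\pi/|\xi|\le\pi R$.

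\begin{prop}\label{lower}
On $\Om$ we have $Y(v)^2\le(1+o(1))\,\cH(v)$ for all $v\in\R^n$.
\end{prop}

\begin{proof}
We may assume that $\cH(v)=1$. Let $\bar v_\al(r)$ be the average of $v$ over the block $\{j:|j-k_\al|\le r\}$. For $1\le r\le n/K$, it follows from (\ref{Hlow}), (\ref{R1}) and (\ref{sbound}) that
\begin{equation}\label{block}
\sum_{|i-k_\al|,\,|j-k_\al|\le r}(v_i-v_j)^2\le K^Cs^2r^2 .
\end{equation}
Hence $|\bar v_\al(r)-\bar v_\al(r')|\le K^Cs$ whenever $\lfloor r/2\rfloor\le r'\le r$. The first term of (\ref{Hlow}) gives $|\bar v_1(\lfloor n/K\rfloor)|\le K^Cs$. It takes $O(K)$ halvings to pass from $n/K$ to $m$, and also from $\ell$ to $0$. Using (\ref{block}) once more with $r=m$, we obtain
\begin{equation}\label{crude}
|v_{k_\al}-\bar v_\al(\ell)|\le K^Cs,\qquad \sum_{j\in\cI}v_j^2\le K^Cs^2m .
\end{equation}

Choose $\psi:\Z\to[0,1]$ with Lipschitz constant $C/m$, equal to $1$ for $|j-k|\le m/4$ and to $0$ for $|j-k|\ge m/2$. We regard $u=\psi v$ as a sequence on $\Z$. Put $m'=\lfloor mL^{-1/4}\rfloor$, $\mu=1/(mL^{1/4})$, and
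\[
\cD(u)=\sum_{\ell\le|i-j|\le m'}\frac{(u_i-u_j)^2}{(i-j)^2}+\mu\sum_ju_j^2 ,
\]
where the first sum is over ordered pairs. Only pairs in $\cI$ contribute to it. We write $u_i-u_j=\psi_i(v_i-v_j)+(\psi_i-\psi_j)v_j$. By Proposition \ref{local} and (\ref{Hlow}),
\[
\sum_{\substack{i,j\in\cI\\|i-j|\ge\ell}}\frac{(v_i-v_j)^2}{(i-j)^2}
\le(1+o(1))s^2\sum_{\substack{i,j\in\cI\\ i<j}}\bigl(1+e^{-\theta_{ij}}\bigr)\left(\frac{v_i-v_j}{x_i-x_j}\right)^2\le(1+o(1))s^2 .
\]
By (\ref{crude}), the terms $(\psi_i-\psi_j)v_j$ and the last sum in $\cD$ contribute at most
\[ \Bigl(\frac{Cm'}{m^2}+\mu\Bigr)\sum_{j\in\cI}v_j^2\le K^CL^{-1/4}s^2 . \]
So the triangle inequality gives
\begin{equation}\label{Du}
\cD(u)\le(1+o(1))s^2 .
\end{equation}

In Fourier variables, $\cD(u)=\frac1{2\pi}\int_{-\pi}^\pi\omega|\hat u|^2d\xi$ with $\omega=\mu+4\Phi_{\ell,m'}$. We have $\sum_\al\la_\al\bar v_\al(\ell)=\sum_j\phi_ju_j$, where
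\[ \hat\phi(\xi)=\hat\la(\xi)\,\frac1{2\ell+1}\sum_{|j|\le\ell}e^{ij\xi}. \]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\Bigl(\sum_\al\la_\al\bar v_\al(\ell)\Bigr)^2\le\cD(u)\cdot\frac1{2\pi}\int_{-\pi}^\pi\frac{|\hat\phi|^2}\omega\,d\xi .
\end{equation}
In this integral the range $|\xi|\le10/m'$ contributes at most $C/(\mu m')\le CL^{1/2}$. By (\ref{F3}), the range $|\xi|\ge1/\ell$ contributes at most $C\ell\sum\phi_j^2\le C$, and the ranges $10/m'\le|\xi|\le L/m'$ and $1/(L\ell)\le|\xi|\le1/\ell$ contribute $O(K)$. On the remaining range we have $\omega=2\pi|\xi|(1+o(1))$ by (\ref{F2}), and $\hat\phi=\hat\la(1+o(1))$. By (\ref{logint}), the last factor in (\ref{CS}) is therefore $L(q+o(1))/(2\pi^2)$.

With (\ref{Du}) we get $|\sum_\al\la_\al\bar v_\al(\ell)|\le(1+o(1))\Sigma$. Since $K^Cs=o(\Sigma)$, the proposition now follows from (\ref{crude}).
\end{proof}

\begin{prop}\label{upper}
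There are deterministic vectors $y\in\R^n$ with $Y(y)\to1$ such that, on $\Om$, the points $x\pm y$ belong to $\cC$ and
\begin{equation}\label{second}
H(x+y)+H(x-y)-2H(x)\le1+o(1).
\end{equation}
\end{prop}

\begin{proof}
Let $r_0=\lceil L^{19}\rceil$ and $r_1=\lfloor m/L\rfloor$. For $j\in\Z$ define
\[
\varphi(j)=\sum_{r=r_0}^{r_1}\frac{(r-|j|)_+}{r^2},\qquad
y_j=c_n\sum_\al\la_\al\varphi(j-k_\al),\qquad c_n=\frac s{\pi\sqrt{2qL}} .
\]
The function $\varphi$ vanishes for $|j|\ge r_1$. For $|j|\le r_1$ it satisfies
\begin{equation}\label{phi}
\varphi(j)=\log\frac{r_1}{\max(|j|,r_0)}+O(1),\qquad |\varphi(j+1)-\varphi(j)|\le\frac C{r_0+|j|}.
\end{equation}
Hence $\sum_\al\la_\al y_{k_\al}=c_nL(q+o(1))=\Sigma(1+o(1))$, which means that $Y(y)\to1$. Moreover $y$ is supported in $|j-k|\le2r_1$, and
\begin{equation}\label{ynorm}
\max_j|y_j|\le1,\qquad |y|^2\le Cc_n^2r_1\le K^Cr_1/n^2 .
\end{equation}

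Put $t_{ij}=(y_j-y_i)/(x_j-x_i)$. By (\ref{phi}), and by (\ref{R2}) at each $k_\al$ applied on dyadic blocks,
\begin{equation}\label{near}
\sum_lt_{l,l+1}^2\le K^C\sum_\al\sum_l\frac{(n\delta_l)^{-2}}{(r_0+|l-k_\al|)^2}\le\frac{K^C}{r_0}.
\end{equation}
Each $t_{ij}$ is a convex combination of the $t_{l,l+1}$ with $i\le l<j$. So $\max|t_{ij}|=o(1)$, and $x\pm y\in\cC$. We use the convexity of $\Psi$, and for the potential we use (\ref{mid}) and (\ref{ynorm}). This gives
\begin{equation}\label{sec}
\begin{aligned}
H(x+y)+H(x-y)-2H(x)&\le K^Cn|y|^2-2\sum_{i<j}\log(1-t_{ij}^2)\\
&\le o(1)+(1+o(1))\sum_{i\ne j}t_{ij}^2 .
\end{aligned}
\end{equation}

We divide the pairs into three classes. By (\ref{near}), the pairs with $|i-j|<\ell$ contribute at most $\ell^2K^C/r_0=o(1)$.

Next suppose that $y_i\ne0$ and $j\notin\cI$. Then $|x_j-x_i|\ge|j-k|/(2Kn)$ by (\ref{R1}) and (\ref{R2b}). Such pairs contribute at most $CK^2n^2|y|^2/m\le K^C/L=o(1)$.

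All other pairs with $t_{ij}\neq 0$ lie in $\cI$ and have $|i-j|\ge\ell$. By Proposition \ref{local}, they contribute at most $(1+o(1))s^{-2}$ times
\[
\sum_{\substack{i,j\in\Z\\i\ne j}}\frac{(y_i-y_j)^2}{(i-j)^2}
=\frac1{2\pi}\int_{-\pi}^\pi4\Phi_{1,\infty}|\hat y|^2d\xi
\le c_n^2\int_{-\pi}^\pi|\xi|\,|\hat\varphi|^2|\hat\la|^2d\xi .
\]
The formula for the Fej\'er kernel gives $\hat\varphi=\Phi_{r_0,r_1}/(1-\cos\xi)$. For $L/r_1\le|\xi|\le1/(Lr_0)$ we have $\hat\varphi=(\pi+o(1))/|\xi|$ by (\ref{F2}). By (\ref{F1}), the other values of $\xi$ contribute $O(K)$ to the last integral. So by (\ref{logint}) this integral equals $2\pi^2L(q+o(1))$. Since $2\pi^2qLc_n^2=s^2$, we obtain (\ref{second}) from (\ref{sec}).
\end{proof}

\section{Proofs of the theorems}\label{sec5}

Propositions \ref{lower} and \ref{upper} hold only on an event whose probability tends to one. The following criterion, which is proved in Appendix \ref{app}, shows that this is enough.

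\begin{lem}\label{crit}
Let $f_n=e^{-U_n}$ be probability densities on $\R$, with $U_n$ convex and of class $C^2$. Suppose that
\begin{equation}\label{c1}
\int(1-U_n'')_+\,f_n\,dt\to0,
\end{equation}
and that for some sequence $t_n\to1$,
\begin{equation}\label{c2}
\liminf_{n\to\infty}\int\sqrt{f_n(t+t_n)f_n(t-t_n)}\,dt\ge e^{-1/2}.
\end{equation}
Then the variance of $f_n$ tends to $1$, and $f_n$, centered at its mean, converges uniformly to the standard normal density.
\end{lem}

\begin{prop}\label{lin}
In the setting of Section {\rm\ref{sec4}}, assume that $\sum_\al\la_\al\ne0$. Then the density $f_n$ of $Y(x)$ satisfies the hypotheses of Lemma {\rm\ref{crit}}.
\end{prop}

\begin{proof}
Let $e$ be the multiple of $\mathbf 1$ with $Y(e)=1$. We write $x=te+\xi$, where $t=Y(x)$ and $\xi$ ranges over the convex set $\cC\cap\{Y=0\}$, which does not depend on $t$. The logarithmic terms of (\ref{H}) do not depend on $t$ either. So $H_t$ and $H_{tt}$ are smooth and of polynomial growth, and we may differentiate under the integral sign. The density $f_n=e^{-U_n}$ is positive, and
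\[ U_n''(t)=\E[H_{tt}\mid t]-\Var(H_t\mid t). \]
As in \cite[Theorem 4.2]{BL}, we apply (\ref{BL}) to the conditional law of $\xi$ and get
\[
U_n''(t)\ge\E\bigl[H_{tt}-H_{t\xi}H_{\xi\xi}^{-1}H_{\xi t}\bigm| t\bigr]
=\E\Bigl[\,\min_{Y(v)=1}\cH(v)\Bigm|t\Bigr].
\]
The minimum is always nonnegative. On $\Om$ it is at least $1-o(1)$, by Proposition \ref{lower}. Thus $U_n$ is convex, and $(1-U_n''(t))_+\le o(1)+\PP(\Om^c\mid t)$. Integrating against $f_n$ proves (\ref{c1}).

Let $y$ be as in Proposition \ref{upper}, put $t_n=Y(y)$, and extend $p$ by zero outside $\cC$. The Cauchy--Schwarz inequality in the variable $\xi$ gives
\[
\begin{aligned}
\int\sqrt{f_n(t+t_n)f_n(t-t_n)}\,dt&\ge\int\sqrt{p(x+y)p(x-y)}\,dx\\
&\ge\E\Bigl[1_\Om\,e^{-\frac12(H(x+y)+H(x-y)-2H(x))}\Bigr].
\end{aligned}
\]
By (\ref{second}), this proves (\ref{c2}).
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
We take the sets $\cB_n$ from (\ref{Bn}). By Lemma \ref{most}, $|\cB_n|/n\to1$. For $d=1$ and $\la=1$ we have $q=1$ and $Y(x)-\E Y(x)=X_k$. Both assertions of the theorem now follow from Proposition \ref{lin} and Lemma \ref{crit}. \hfill\qedsymbol

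\subsection{Proof of Theorem \ref{main2}}
By Theorem \ref{main1}, the variables $X_{k_\al}$ are bounded in $L^2$. Hence (\ref{ss}) implies that
\[ \sum_\al\la_\al X_{k_\al}-\sqrt q\,\bigl(Y(x)-\E Y(x)\bigr)\to0\qquad\text{in }L^2 . \]
If $\sum_\al\la_\al\ne0$, then Proposition \ref{lin} and Lemma \ref{crit} show that
\[ \E\exp\Bigl(i\sum_\al\la_\al X_{k_\al}\Bigr)\to e^{-\frac12\langle\la,\Gamma\la\rangle}. \]
Such $\la$ are dense in $\R^d$, and the characteristic functions are equicontinuous. So the convergence holds for all $\la$, which proves the theorem. \hfill\qedsymbol

\section{Overlaps of the eigenvectors with the source}\label{sec6}

Consider the ensemble (\ref{source}), and let $u_k$ be a unit eigenvector of $M$ for the eigenvalue $x_k$. Given $x$, the eigenvectors follow a Gibbs measure on the unitary group, which for a strong source is far from Haar measure. By (\ref{Psi}),
\[ \E\bigl[\langle u_k,Au_k\rangle\bigm|x\bigr]=a_k,\qquad
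\Var\bigl(\langle u_k,Au_k\rangle\bigm|x\bigr)=n^{-2}\,\partial_k^2\Psi(x). \]
Our estimates show that, up to logarithms, the overlap is as concentrated as it is under Haar measure.

\begin{prop}
For large $n$ and $k\in\cB_n$ we have, with probability at least $1-(\log\log n)^{-1/2}$,
\[ \Var\bigl(\langle u_k,Au_k\rangle\bigm|x\bigr)\le\frac{(\log n)^{10}}n . \]
\end{prop}

\begin{proof}
Put $\theta_{ji}=\theta_{ij}$, and take for $v$ in (\ref{hess1}) the $k$th coordinate vector. On $\Om_k$ we get from (\ref{loc2}), (\ref{R1}) and (\ref{R2b}) that
\[
\partial_k^2\Psi\le\sum_{j\ne k}\frac{\min(1,\theta_{jk})}{(x_j-x_k)^2}
\le\sum_{0<|j-k|\le m}\frac{K^CL^8n}{|j-k|}+\sum_{|j-k|>m}\frac{K^2n^2}{(j-k)^2}\le K^CL^9n . \qedhere
\]
\end{proof}

\appendix
\section{Proof of Lemma \ref{crit}}\label{app}

After a translation we may assume that $f_n$ attains its maximum $M_n$ at $0$. Let $t\ne0$ and $u=\log(M_n/f_n(t))$. Log-concavity gives $1\ge M_n|t|(1-e^{-u})/u$, and hence $M_n|t|\le u+1$. Therefore
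\begin{equation}\label{tail}
f_n(t)\le M_ne^{1-M_n|t|}.
\end{equation}
The integral in (\ref{c2}) is thus at most $\int M_ne^{1-M_n\max(|t|,t_n)}dt$. This would tend to zero if $M_n\to\infty$ along a subsequence. So $M_n$ is bounded above.

To bound $M_n$ from below, put $b=\min(U_n'',1)$. For $t>0$,
\[ U_n(t)-U_n(0)\ge\int_0^t(t-r)b(r)\,dr\ge\frac12\Bigl(\int_0^tb(r)\,dr\Bigr)^2, \]
because $t-r\ge\int_r^tb$. A similar bound holds for $t<0$. So the integral of $b$ over the interval $\{f_n\ge h\}$ is at most $2\sqrt{2\log(M_n/h)}$. By (\ref{c1}),
\[ 1-o(1)=\int bf_n\,dt\le\int_0^{M_n}2\sqrt{2\log(M_n/h)}\,dh=\sqrt{2\pi}\,M_n . \]

It follows from (\ref{tail}) that $f_n(t)\le Ce^{-c|t|}$. By Helly's theorem, every subsequence has a further subsequence that converges pointwise and in $L^1$ to a log-concave probability density $f=e^{-U}$, with a maximum at $0$. Let $I$ be the interior of the support of $f$. The convex functions $U_n$ converge to $U$ locally uniformly on $I$. So (\ref{c1}) shows that $(1-U_n'')_+\to0$ in $L^1_{\rm loc}(I)$, and hence $U(t)-t^2/2$ is convex on $I$. Consequently
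\[ \sqrt{f(t+1)f(t-1)}\le e^{-1/2}f(t)\qquad\text{for almost every }t . \]
By (\ref{c2}), the integral of the left side is at least $e^{-1/2}$. So equality holds almost everywhere. This forces $I=\R$, and it shows that the convex function $U(t)-t^2/2$ is affine on every interval of length two. Thus $f$ is the standard normal density.

The whole sequence $f_n$ therefore converges to this density, locally uniformly. The bound $f_n\le Ce^{-c|t|}$ makes the convergence uniform on $\R$, and it shows that the means tend to $0$ and the variances to $1$. \hfill\qedsymbol

\begin{thebibliography}{99}

\bibitem{BDK} P. Bleher, S. Delvaux and A.B.J. Kuijlaars, Random matrix model with external source and a constrained vector equilibrium problem, Comm. Pure Appl. Math. 64 (2011), 116--160.

\bibitem{BEY} P. Bourgade, L. Erd\H os and H.-T. Yau, Universality of general $\beta$-ensembles, Duke Math. J. 163 (2014), 1127--1190.

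\bibitem{BM} P. Bourgade and K. Mody, Gaussian fluctuations of the determinant of Wigner matrices, Electron. J. Probab. 24 (2019).

\bibitem{BMP} P. Bourgade, K. Mody and M. Pain, Optimal local law and central limit theorem for $\beta$-ensembles, Comm. Math. Phys. 390 (2022), 1017--1079.

\bibitem{BL} H.J. Brascamp and E.H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, J. Funct. Anal. 22 (1976), 366--389.

\bibitem{BH} E. Br\'ezin and S. Hikami, Correlations of nearby levels induced by a random potential, Nucl. Phys. B 479 (1996), 697--706.

\bibitem{CW} T. Claeys and D. Wang, Random matrices with equispaced external source, Comm. Math. Phys. 328 (2014), 1023--1077.

\bibitem{CL} O. Costin and J.L. Lebowitz, Gaussian fluctuation in random matrices, Phys. Rev. Lett. 75 (1995), 69--72.

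\bibitem{DK} M. Duits and A.B.J. Kuijlaars, Universality in the two-matrix model: a Riemann--Hilbert steepest-descent analysis, Comm. Pure Appl. Math. 62 (2009), 1076--1153.

\bibitem{FG} A. Figalli and A. Guionnet, Universality in several-matrix models via approximate transport maps, Acta Math. 217 (2016), 81--176.

\bibitem{GZ} A. Guionnet and O. Zeitouni, Large deviations asymptotics for spherical integrals, J. Funct. Anal. 188 (2002), 461--515.

\bibitem{Gus} J. Gustavsson, Gaussian fluctuations of eigenvalues in the GUE, Ann. Inst. H. Poincar\'e Probab. Statist. 41 (2005), 151--178.

\bibitem{HC} Harish-Chandra, Differential operators on a semisimple Lie algebra, Amer. J. Math. 79 (1957), 87--120.

\bibitem{IZ} C. Itzykson and J.-B. Zuber, The planar approximation. II, J. Math. Phys. 21 (1980), 411--421.

\bibitem{Joh} K. Johansson, On fluctuations of eigenvalues of random Hermitian matrices, Duke Math. J. 91 (1998), 151--204.

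\bibitem{LS} B. Landon and P. Sosoe, Applications of mesoscopic CLTs in random matrix theory, Ann. Appl. Probab. 30 (2020), 2769--2795.

\bibitem{McL} K.T.-R. McLaughlin, Asymptotic analysis of random matrices with external source and a family of algebraic curves, Nonlinearity 20 (2007), 1547--1571.

\bibitem{OR} S. O'Rourke, Gaussian fluctuations of eigenvalues in Wigner random matrices, J. Stat. Phys. 138 (2010), 1045--1066.

\bibitem{Pf} C.-E. Pfister, On the symmetry of the Gibbs states in two-dimensional lattice systems, Comm. Math. Phys. 79 (1981), 181--188.

\bibitem{Sos} A. Soshnikov, Gaussian fluctuation for the number of particles in Airy, Bessel, sine, and other determinantal random point fields, J. Stat. Phys. 100 (2000), 491--522.

\bibitem{TV} T. Tao and V. Vu, Random matrices: universality of local eigenvalue statistics, Acta Math. 206 (2011), 127--204.

\bibitem{ZJ} P. Zinn-Justin, Random Hermitian matrices in an external field, Nucl. Phys. B 497 (1997), 725--732.

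\end{thebibliography}

\end{document}
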